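\documentclass[letterpaper,12pt]{amsart}
\title[Small Multidecks]{Reconstructing Tree Shapes from Small Multidecks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\calx}{\mathcal{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We show that a rooted binary tree shape with $n$ leaves is determined by the multiset of its induced subtrees with $n^{4/7+o(1)}$ leaves. A corresponding bound holds for mixtures of shapes with arbitrary weights. The proof combines an analysis of sparse tables with vanishing marginals and a Mahler measure estimate for a determinant.
\end{abstract}

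\maketitle

By a \emph{tree} we mean a rooted binary tree with unlabeled leaves and unordered children, taken up to isomorphism. We write $|T|$ for the number of leaves of $T$, and $A\cdot B$ for the tree whose two root subtrees are $A$ and $B$. A set of leaves of $T$ induces a tree, obtained from the paths joining those leaves by suppressing the vertices with one child. Let $t_F(T)$ be the number of sets of leaves of $T$ that induce $F$.

\begin{defn}
The \emph{$k$-multideck} of $T$ is the vector $(t_F(T))_{|F|=k}$. The \emph{multideck reconstruction number} $R(n)$ is the least $k$ such that distinct trees with $n$ leaves have distinct $k$-multidecks.
\end{defn}

The problem of estimating $R(n)$ is due to Clifton, Czabarka, Dossou-Olory, Liu, Loeb, Okur, Sz\'ekely and Wicke \cite{Clifton}. Their upper bound is linear in $n$, and we know of no sublinear bound in the literature. In the analogous problem for words, Krasikov and Roditty \cite{KR} showed that subsequences of length $O(\sqrt n)$ suffice, using the results of \cite{BEK} on multiple zeros of polynomials with small coefficients. Decks of mixtures of words were studied by Ban, Chen, Freilich, Servedio and Sinha \cite{Ban}.

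After normalization, the $k$-multideck is the distribution of the shape spanned by $k$ taxa chosen at random. Thus $R(n)$ is the sample size at which the shape of a phylogeny becomes identifiable from unlabeled subsamples. Our main result is the upper bound in the following theorem.

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for all $n\ge4$,
$$\sqrt n< R(n)\le C\,n^{4/7}(\log_2 n)^{5/2}.$$
\end{thm}

So $R(n)$ is smaller than $n$ by a power of $n$. We do not determine the exact exponent. The upper bound is the case $M=2$ of a statement about mixtures, which is what our induction requires.

\begin{thm}\label{thm:mix}
There is a constant $C$ with the following property. If $M\ge2$ and $C(Mn)^{4/7}(\log_2 n)^{5/2}\le k\le n$, then the $k$-multidecks of any $M$ distinct trees with $n$ leaves are linearly independent.
\end{thm}

Taking $M=2r$ shows that a mixture of $r$ shapes is identifiable among all such mixtures, with no assumption on the weights.

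To prove Theorem \ref{thm:mix} we treat the counts $t_F$ as polynomials of degree $|F|$. Put $t_\emptyset=1$. For real $k\ge0$, let $P_k$ be the span of the $t_F$ with $0\le|F|\le k$, and let $P_k^+$ be the span of those with $1\le |F|\le k$. For example, $T\mapsto|T|$ lies in $P_1^+$. A \emph{sibling pair} of $T$ is an ordered pair $(A,B)$ formed by the two subtrees below an internal vertex. Each internal vertex gives two sibling pairs. We use three elementary facts.
\begin{enumerate}
\item[(F1)] $P_jP_k\subseteq P_{j+k}$ and $P_jP_k^+\subseteq P_{j+k}^+$.
\item[(F2)] If $p\in P_k$, then $p(A\cdot B)$ is a linear combination of products $t_F(A)t_G(B)$ with $|F|+|G|\le k$.
\item[(F3)] If $p\in P_j^+$ and $q\in P_k^+$, then the sum of $p(A)q(B)$ over the sibling pairs of $T$ lies in $P_{j+k}$ as a function of $T$.
\end{enumerate}
For (F1), group pairs of leaf sets by their union. For (F2), split a leaf set into its parts in $A$ and $B$. For (F3), the sum of $t_F(A)t_G(B)$ is $t_{F\cdot G}(T)$ if $F\ne G$, and twice that if $F=G$.

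A \emph{combination} is a formal real sum $\mu=\sum\mu(T)T$ of trees with a common number $n$ of leaves. Put $\langle\mu,p\rangle=\sum\mu(T)p(T)$. The \emph{order} $\ord\mu$ of a nonzero combination is the least $k$ such that $\langle\mu,p\rangle\ne0$ for some $p\in P_k$. Clearly $\ord\mu\le n$. By Kelly's double count \cite{Kelly},
$$\binom{n-|F|}{k-|F|}t_F(T)=\sum_{|G|=k}t_F(G)t_G(T)\qquad(|F|\le k\le n),$$
so a nonzero linear relation among $k$-multidecks has order greater than $k$. Two more facts follow from (F1) and from linear duality.
\begin{enumerate}
\item[(F4)] If $p\in P_k$ and $p\mu=\sum p(T)\mu(T)T$ is nonzero, then $\ord\mu\le k+\ord(p\mu)$.
\item[(F5)] If every nonzero combination of a given set of trees has order at most $k$, then every function on that set agrees with an element of $P_k$.
\end{enumerate}

We bound the order of a combination in terms of a weight attached to its support. Let $\alpha=4/7$ and $\lambda=2^\alpha$, so that $1.4859<\lambda<1.4861$. Define
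$$
\begin{array}{c|cccccccc}
m&1&2&3&4&5&6&7&m\ge 8\\ \hline
\psi(m)&0&1&1.39&1.61&1.76&2.06&2.06&(m/2)^\alpha
\end{array}
$$
A \emph{quadruple} is a nonzero multiple of $T_1+T_2-T_3-T_4$, where the $T_i$ are distinct. Put $\psi(\mu)=\lambda$ if $\mu$ is a quadruple, and $\psi(\mu)=\psi(\#\supp\mu)$ otherwise. The function $\psi(m)$ is nondecreasing and $\psi(3)<\lambda<\psi(4)$. Hence $\psi(\mu)$ does not increase when $\mu$ is restricted to part of its support, or is pushed forward along a map.

\begin{thm}\label{thm:order}
There is a constant $C_0$ such that every nonzero combination $\mu$ of trees with $n$ leaves satisfies
$$\ord\mu\le C_0(\log_2n)^{5/2}\,\psi(\mu)\,n^\alpha .$$
\end{thm}

Theorem \ref{thm:mix} follows from Theorem \ref{thm:order} and part (a) of the next lemma.

\begin{lemma}\label{lem:psi}
Let $j,m\ge2$ and $N\ge3$ be integers, and let $x,y\ge0$.
\begin{enumerate}
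\item[(a)] $(m/2)^\alpha\le\psi(m)\le\frac34m^\alpha$. Also $\psi(\mu)\ge(m/2)^\alpha$ if $\#\supp\mu=m$.
\item[(b)] $\psi(2N)\le\lambda\psi(N)$.
\item[(c)] $\psi(m)x^\alpha+\psi(j)y^\alpha\le(mj/2)^\alpha(x+y)^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read from the table. Part (b) follows from (a) when $N\ge4$, and from $2.06<1.39\lambda$ when $N=3$. By H\"older's inequality, (c) follows from
$$\psi(m)^{7/3}+\psi(j)^{7/3}\le(mj/2)^{4/3}.$$
For $m=j=2$ this says $2\le2^{4/3}$. Otherwise, by (a), the left side is at most $(3/4)^{7/3}(2^{-4/3}+3^{-4/3})(mj)^{4/3}<0.33\,(mj)^{4/3}$, while $2^{-4/3}>0.39$.
\end{proof}

The analytic input is the following lemma. For a single vector, it is a bound of the kind proved in \cite{BEK}, and estimating a polynomial on a short arc is a standard method for such questions (see \cite{BE}). We need to allow real linear combinations of arbitrary height. We therefore apply the method to a determinant, which depends only on the subspace.

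\begin{lemma}\label{lem:moments}
Let $n\ge2$, let $I\subseteq\{1,\dots,n\}$, and let $\omega:I\to(0,\infty)$ be nondecreasing. Let $V\subseteq\rr^I$ be spanned by $\rho\ge1$ linearly independent vectors with entries in $\{0,\pm1\}$. For an integer $d\ge1$, the subspace
$$V_d=\Big\{x\in V:\ \sum_{a\in I}\omega(a)a^kx(a)=0\ \text{ for }0\le k<d\Big\}$$
has dimension at most $50\rho^2n\ln n/d^2$.
\end{lemma}

\begin{proof}
If $d>n$ then $V_d=0$ by Vandermonde's determinant, so assume $d\le n$. Let $c=\dim V_d$. Choose an orthonormal basis $u_1,\dots,u_\rho$ of $\omega V=\{(\omega(a)x(a))_a:x\in V\}$ whose first $c$ members span $\omega V_d$. Put $f_i(z)=\sum_au_i(a)z^a$ and
$$\Delta(z)=\det\big[f_i(z^j)\big]_{i,j=1}^\rho=\sum_{a_1,\dots,a_\rho\in I}\det\big[u_i(a_j)\big]\,z^{a_1+2a_2+\dots+\rho a_\rho}.$$

A term is nonzero exactly when $\{a_1,\dots,a_\rho\}$ is a basis of the column matroid of $[u_i(a)]$. Let $b_1<\dots<b_\rho$ be the basis chosen greedily, starting from the largest index. Every basis $a_1<\dots<a_\rho$ satisfies $a_j\le b_j$ for all $j$. By the rearrangement inequality, $(b_1,\dots,b_\rho)$ therefore gives the unique term of highest degree. Let $\kappa$ be the absolute value of its coefficient.

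Up to a common factor, $\det[u_i(a_j)]$ is $\prod_j\omega(a_j)$ times a maximal minor of a $\{0,\pm1\}$-matrix. A nonzero minor of this kind has absolute value between $1$ and $\rho^{\rho/2}$. Since $\omega$ is nondecreasing, every maximal minor of $[u_i(a)]$ has absolute value at most $\rho^{\rho/2}\kappa$. The squares of these minors sum to $1$ by the Cauchy--Binet formula. Hence $1\le\binom n\rho\rho^\rho\kappa^2$, and so $\kappa\ge n^{-\rho}$.

On the unit circle $|f_i|\le\sqrt n$, so Hadamard's inequality gives $|\Delta|\le(\rho n)^{\rho/2}\le n^\rho$. Now suppose that $z$ lies on the unit circle and has argument $y$ with $|y|\le\delta:=d/(e^2\rho n)$. Then $|ajy|\le d/e^2$ for $a\in I$ and $j\le\rho$. For $i\le c$, the moments of $u_i$ of degree less than $d$ vanish, so Taylor's theorem gives
$$|f_i(z^j)|\le\sqrt n\,\frac{(d/e^2)^d}{d!}\le\sqrt n\,e^{-d}.$$
Thus $|\Delta|\le n^\rho e^{-cd}$ on this arc. By Jensen's formula, the mean of $\ln|\Delta|$ over the circle is at least $\ln\kappa$. Therefore
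$$-\rho\ln n\le\rho\ln n-\frac{\delta}{\pi}\,cd .$$
This gives $c\le2\pi e^2\rho^2n\ln n/d^2$, and $2\pi e^2<50$.
\end{proof}

We prove Theorem \ref{thm:order} by induction on $n$, and we now fix notation for the inductive step. Assume that the theorem holds for trees with at most $n/2$ leaves, and put $K=C_0(\log_2(n/2))^{5/2}$. Every nonzero combination $\nu$ of trees with $b\le n/2$ leaves then satisfies
\begin{equation}\label{eq:ih}
\ord\nu\le K\psi(\nu)b^\alpha .
\end{equation}
Let $\calx$ be a set of $M$ trees with $n$ leaves, where $2\le M\le n$. In particular $n\ge4$. Put
$$\theta=\lceil M^{1/3}\sqrt n\,\rceil,\qquad D=6M^{2/3}\sqrt n,\qquad\omega(x)=x(x-1)\cdots(x-\theta),$$
and assume that $n>2\theta$. All implied constants below are absolute. In particular, they do not depend on $C_0$.

The \emph{type} of an internal vertex is the pair $(a,b)$, with $a\ge b$, of the numbers of leaves below its children. The vertex is \emph{major} if $b>\theta$. The vertices with more than $\theta$ leaves below them form a subtree with at most $n/\theta$ leaves, and the major vertices are its branch points. Hence a tree in $\calx$ has at most $n/\theta$ major vertices. There are so few of them that we can single them out by interpolation.

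\begin{lemma}\label{lem:address}
Let $(a,b)$ be the type of a major vertex of a tree in $\calx$, and let $p\in P_j$ and $q\in P_k$. On the trees in $\calx$, and on the subtrees below their vertices, the sum of $p(A)q(B)$ over the sibling pairs with $|A|=a$ and $|B|=b$ agrees with an element of $P_{j+k+D}$.
\end{lemma}

\begin{proof}
The sibling pairs at major vertices of trees in $\calx$ have at most $2Mn/\theta$ different pairs of sizes. For each such pair other than $(a,b)$, choose an affine function that vanishes there but not at $(a,b)$. Multiply $\omega(x)\omega(y)$ by these functions and normalize. The resulting polynomial $W(x,y)$ has $W(a,b)=1$ and vanishes at the sizes of all other sibling pairs. Its degree is at most $2(\theta+1)+2Mn/\theta\le D$. Since $xy$ divides $W$, we may apply (F1) and (F3) to $W(|A|,|B|)p(A)q(B)$.
\end{proof}

The next lemma regards a combination as a two-way table. Either a marginal of the table is nonzero, or every nonzero row has at least two nonzero entries. This dichotomy is the mechanism of Kahle's bound \cite{Kahle} for tables with vanishing marginals, which Sullivant \cite{Sullivant} applied to lists of leaf labeled trees. For unlabeled trees there is a further difficulty: when the two subtrees have the same size, only symmetric statistics are available.

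\begin{lemma}\label{lem:root}
Let $\theta<b\le a\le n/2$. Let $\nu$ be a nonzero combination of subtrees that lie below vertices of type $(a,b)$ in trees of $\calx$. Then
$$\ord\nu\le K\psi(\nu)(a+b)^\alpha+D .$$
\end{lemma}

\begin{proof}
We may assume that the coefficients of $\nu$ sum to zero, since otherwise $\ord\nu=0$. Let $N=\#\supp\nu\ge2$. Define a table $Q$, with rows indexed by the trees with $a$ leaves and columns by the trees with $b$ leaves, by
$$Q(A,B)=\nu(A\cdot B)\quad(A\ne B),\qquad Q(A,A)=2\nu(A\cdot A).$$
Diagonal entries occur only if $a=b$, in which case $Q$ is symmetric. By Lemma \ref{lem:address}, if $\sum Q(A,B)p(A)q(B)\ne0$ for some $p\in P_k$ and $q\in P_l$, then $\ord\nu\le k+l+D$.

Let $\nu_1$ be the combination formed by the row sums of $Q$. If $\nu_1\ne0$, then taking $q=1$ and using \eqref{eq:ih} gives
\begin{equation}\label{eq:marg}
\ord\nu\le K\psi(\nu_1)a^\alpha+D .
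\end{equation}
Let $m$ be the number of nonzero rows. Let $\nu_2$ be a nonzero row with the least number $j$ of nonzero entries. By \eqref{eq:ih} and (F5), we can choose $p$ to select this row from the nonzero rows, and then choose $q$ with $\langle\nu_2,q\rangle\neq 0$. This gives
\begin{equation}\label{eq:row}
\ord\nu\le K\psi(m)a^\alpha+K\psi(\nu_2)b^\alpha+D .
\end{equation}

Suppose that $a\ne b$. If $\nu_1\ne0$, then $\psi(\nu_1)\le\psi(\nu)$ and \eqref{eq:marg} suffices. If $m=1$, then $\psi(m)=0$ and $\psi(\nu_2)=\psi(\nu)$, so \eqref{eq:row} suffices. In the remaining case $m,j\ge2$ and $mj\le N$, and we conclude by \eqref{eq:row} and Lemma \ref{lem:psi}(a),(c).

From now on $a=b$, so that $(a+b)^\alpha=\lambda a^\alpha$. Suppose first that $\nu_1\ne0$. By \eqref{eq:marg}, we need $\psi(\nu_1)\le\lambda\psi(\nu)$. If $N=2$, then $\nu_1$ is a multiple of some $A+B-A'-B'$. It is therefore a quadruple or has at most three terms, and $\psi(\nu_1)\le\lambda$. If $\nu$ is a quadruple, then $\psi(\nu_1)\le\psi(8)=\lambda^2$. In all other cases we use $\#\supp\nu_1\le2N$ and Lemma \ref{lem:psi}(b).

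Suppose next that $\nu_1=0$ and that $\nu$ is a quadruple. Its positive and negative parts are then two pairings of the same multiset of four trees. So, up to a scalar, $\nu=\xi\cdot\eta$, where $\xi$ and $\eta$ are differences of two trees and the product is extended bilinearly. For $p\in P_k$,
$$\sum Q(A,B)p(A)p(B)=2\langle\xi,p\rangle\langle\eta,p\rangle .$$
Take $k=Ka^\alpha$. By \eqref{eq:ih}, both factors are nonzero linear functionals on $P_k$, so some $p$ makes both nonzero. Hence $\ord\nu\le2Ka^\alpha+D$, and $2<\lambda^2=\lambda\psi(\nu)$.

Finally, suppose that $\nu_1=0$ and that $\nu$ is not a quadruple. By \eqref{eq:row} it suffices to prove
\begin{equation}\label{eq:sym}
\psi(j)+\psi(m)\le\lambda\psi(N).
\end{equation}
We have $2\le j\le m$ and $jm\le2N$. If $j=m$, then $N=m(m+1)/2$. If $m=N$, then $Q$ has zero diagonal, and each nonzero row has exactly two nonzero entries, which are opposite. So $Q$ is the adjacency matrix of a disjoint union of even cycles with alternating weights. This is impossible for $N=2,3,5$, and for $N=4$ it makes $\nu$ a quadruple. In particular $N\ge3$. Since $\psi$ is nondecreasing, the following checks prove \eqref{eq:sym} for $N\le8$.
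$$
\begin{array}{c|c|c|c}
N&\text{largest pairs }(j,m)&\psi(j)+\psi(m)\le&\lambda\psi(N)\ge\\ \hline
3&(2,2)&2&2.065\\
4&(2,3)&2.39&2.392\\
5&(2,4)&2.61&2.615\\
6,7&(2,7),\ (3,4)&3.06&3.0609\\
8&(2,8),\ (3,5)&3.21&3.28
\end{array}
$$
Let $N\ge9$, so that $\lambda\psi(N)=N^\alpha>3.5$. If $j=2$, then $\psi(j)+\psi(m)\le1+N^\alpha/\lambda<N^\alpha$. If $j\ge3$, we use Lemma \ref{lem:psi}(a) and the fact that $x^\alpha+(2N/x)^\alpha$ decreases for $0<x\le\sqrt{2N}$. This gives
$$\psi(j)+\psi(m)\le\tfrac34\big(3^\alpha+(2N/3)^\alpha\big)\le1.406+0.595N^\alpha<N^\alpha .$$
So \eqref{eq:sym} holds in every case.
\end{proof}

We next cut each tree $T\in\calx$ into pieces. Walk down from the root, always moving to the child with more leaves. Stop at the first vertex whose type $(a,b)$ satisfies either $a\le\theta$ or $\theta<b\le a\le n/2$. At a vertex where we do not stop, the larger child is unique and has more than $\theta$ leaves, so the walk is well defined. The subtree below the final vertex is the \emph{foot} of $T$. We call it \emph{small} in the first case, where it has at most $2\theta$ leaves, and \emph{major} in the second.

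At each earlier vertex of the walk, of type $(a,b)$ say, a subtree with $b$ leaves hangs to the side. We call it a \emph{twig} if $b\le\theta$ and a \emph{branch} otherwise, and we call $a$ its \emph{position}. The positions are distinct and greater than $\theta$. Twigs and branches are always recorded together with their positions, so $T$ is determined by its twigs, its branches and its foot. The vertices carrying branches are exactly the major vertices of $T$ with $a>n/2$. In particular, a branch has fewer than $n/2$ leaves.

\begin{lemma}\label{lem:twigs}
Let $\mu\ne0$ be supported in $\calx$. Suppose that the trees in its support have the same branches, and that their feet are either all small or all equal. Then
$$\ord\mu=O\big(M^{2/3}\sqrt n\,(\log_2n)^{3/2}\big).$$
\end{lemma}

\begin{proof}
For a tree $F$ with $|F|\le\theta$ and an integer $a$ with $\theta<a\le n$, let $x^F_T(a)$ be $1$ if $T$ has the twig $F$ in position $a$, and $0$ otherwise. We claim that, for every polynomial $g$ of degree less than $d$, the function
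\begin{equation}\label{eq:linear}
T\mapsto\sum_{a}\omega(a)g(a)x^F_T(a)
\end{equation}
agrees on $\supp\mu$ with an element of $P_{d+5\theta}$.

The types of the major vertices are the same for all trees in $\supp\mu$, and there are at most $n/\theta\le\theta$ of them. Choose a polynomial $L$ of degree at most $3\theta$ with $L(|F|)=1$ that vanishes at the other integers in $[1,\theta]$ and at both entries of each of these types. By (F1) and (F3), the sum of
$$\omega(|A|)\,g(|A|)\,L(|B|)\,t_F(B)$$
over all sibling pairs lies in $P_{d+5\theta}$. A pair can contribute only if $|A|>\theta$ and $B=F$. No such pair lies inside a twig or a small foot. The pairs inside branches or a major foot contribute a constant. The remaining pairs contribute \eqref{eq:linear}, which proves the claim.

Call the list of twigs of a tree its \emph{word}, and let $Y$ be the set of words that occur in $\supp\mu$. Put $r=\lceil M^{2/3}\rceil$. While $\#Y\ge2$, we find a function of the word that vanishes on part of $Y$ but not on all of it, and we delete its zeros from $Y$. To do this, choose $F$ such that the vector $x^F$ is not constant on $Y$. Let $\rho$ be the dimension of the span of the differences of its values on $Y$.

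If $\rho\le r$, apply Lemma \ref{lem:moments} to this span with $d=\lceil8r\sqrt{n\ln n}\,\rceil$. Then $V_d=0$, so each coordinate $x^F(a)$ agrees on $Y$ with a function \eqref{eq:linear} plus a constant. Choose a coordinate that is not constant on $Y$. Either $x^F(a)$ or $1-x^F(a)$ vanishes on at least half of $Y$, and neither vanishes on all of it. There are at most $\log_2M$ steps of this kind.

If $\rho>r$, apply Lemma \ref{lem:moments} to the span of $r$ independent differences, with $d=\lceil10\sqrt{rn\ln n}\,\rceil$. Then $\dim V_d\le r/2$. So the functions \eqref{eq:linear} and the constants span a space of functions on $Y$ of dimension at least $r/2+1$. Some nonzero member of this space has at least $r/2$ zeros in $Y$. There are at most $2M/r\le2M^{1/3}$ steps of this kind.

The product $h$ of the chosen functions has degree
$$O\Big((r\sqrt{n\ln n}+\theta)\log_2M+(\sqrt{rn\ln n}+\theta)M^{1/3}\Big)=O\big(M^{2/3}\sqrt n\,(\log_2n)^{3/2}\big).$$
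On $\supp\mu$ it is nonzero for exactly one word. By (F4), it remains to show that $\ord(h\mu)\le2\theta$.

The trees in the support of $h\mu$ differ only in their feet. If the feet are all equal, there is one tree and the order is $0$. Otherwise the feet are small and have a common number of leaves. Let $\nu\ne0$ be the combination of these feet with the coefficients of $h\mu$. Choose $G$, possibly empty, with $|G|=\ord\nu\le2\theta$ and $\langle\nu,t_G\rangle\ne0$. The tree induced by a leaf set is determined by its leaves outside the foot and by the tree that it induces inside the foot. So if $T$ has foot $X$, then $t_G(T)$ is $t_G(X)$ plus a fixed linear combination of the $t_H(X)$ with $|H|<|G|$. Hence $\langle h\mu,t_G\rangle=\langle\nu,t_G\rangle\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Keep the notation of the inductive step. Let $E=c_1M^{2/3}\sqrt n\,(\log_2n)^{3/2}$, where the absolute constant $c_1$ is so large that $E\ge2D$ and $E$ is at least the bound in Lemma \ref{lem:twigs}.

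For $\mu\ne0$ supported in $\calx$, call a branch or a major foot \emph{common} if all trees in $\supp\mu$ have it. Let $\sigma(\mu)$ be $n$ minus the total number of leaves in the common pieces. Restricting $\mu$ does not increase $\sigma(\mu)$. We show, by induction on $N=\#\supp\mu$, that
\begin{equation}\label{eq:claim}
\ord\mu\le K\psi(\mu)\sigma(\mu)^\alpha+E+2D\log_2N .
\end{equation}
For $N=1$ the order is $0$. For $N\ge2$ we have two reductions.

First, suppose that some $h\in P_D$ takes exactly the values $0$ and $1$ on $\supp\mu$. One of $h\mu$ and $(1-h)\mu$ has at most $N/2$ terms. Applying \eqref{eq:claim} to it and using (F4) gives \eqref{eq:claim} for $\mu$.

Second, suppose that $\pi$ is a nonconstant map from $\supp\mu$ to the trees with $s$ leaves, with the following properties.
\begin{enumerate}
\item[(i)] For $p\in P_k$, the function $p\circ\pi$ agrees on $\supp\mu$ with an element of $P_{k+D}$.
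\item[(ii)] Every nonzero combination $\nu$ of values of $\pi$ has $\ord\nu\le K\psi(\nu)s^\alpha+D$.
\item[(iii)] The restriction $\mu'$ of $\mu$ to any nonempty fiber of $\pi$ has $\sigma(\mu')\le\sigma(\mu)-s$.
\end{enumerate}
If the pushforward of $\mu$ along $\pi$ is nonzero, then (i) and (ii) give $\ord\mu\le K\psi(\mu)s^\alpha+2D$. This implies \eqref{eq:claim}, since $s\le\sigma(\mu)$. Otherwise each of the $m\ge2$ nonempty fibers has at least two elements. Let $\mu'$ be the restriction to a smallest one, with $j$ elements, so that $mj\le N$. By (ii), (F5) and (i), the indicator function of this fiber has degree at most $K\psi(m)s^\alpha+2D$. By (F4), (iii) and induction,
$$\ord\mu\le K\psi(m)s^\alpha+K\psi(j)(\sigma(\mu)-s)^\alpha+E+2D\log_2(2j).$$
Now Lemma \ref{lem:psi}(a),(c) gives \eqref{eq:claim}.

It remains to see that one of these reductions, or Lemma \ref{lem:twigs}, always applies. A tree has at most one vertex of a given type $(a,b)$ with $a>n/2$ and $b>\theta$. If some but not all trees in $\supp\mu$ have such a vertex, then Lemma \ref{lem:address} with $p=q=1$ provides a function $h$ for the first reduction. So assume that the same types of this kind occur in all the trees. If the branch at one of them varies, let $\pi(T)$ be that branch. Then (i) follows from Lemma \ref{lem:address}, (ii) follows from \eqref{eq:ih}, and (iii) is clear.

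So assume that all the trees have the same branches. If every foot is small, Lemma \ref{lem:twigs} applies. Otherwise let $(a,b)$ be the type of the root of a major foot with $a+b$ as large as possible. In each tree of $\supp\mu$, a vertex of this type either lies inside a branch or is the root of the foot. For $p\in P_k$, sum $p(A\cdot B)$ over the sibling pairs with sizes $(a,b)$. The branches contribute a constant. By (F2) and Lemma \ref{lem:address}, the function
$$T\mapsto\begin{cases}p(\text{foot of }T)&\text{if the root of the foot has type }(a,b),\\0&\text{otherwise}\end{cases}$$
therefore agrees on $\supp\mu$ with an element of $P_{k+D}$. If not all feet have this type, then $p=1$ gives the first reduction. If all do and the foot varies, let $\pi(T)$ be the foot. Then (i) and (iii) hold, and (ii) is Lemma \ref{lem:root}. If the foot does not vary, Lemma \ref{lem:twigs} applies. This proves \eqref{eq:claim}.

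Now let $\mu$ be any nonzero combination of trees with $n$ leaves, and let $M=\#\supp\mu$. If $M=1$ then $\ord\mu=0$. This covers $n\le3$ and starts the induction on $n$. For $M\ge2$ we claim that
$$\ord\mu\le K\psi(\mu)n^\alpha+c_2\min\{n,\,M^{2/3}\sqrt n\}\,(\log_2n)^{3/2}$$
for an absolute constant $c_2$. If $M^{2/3}\sqrt n\ge n$ or $n\le2\theta$, this follows from $\ord\mu\le n$. Otherwise $M\le n$ and $n>2\theta$, and it follows from \eqref{eq:claim} with $\calx=\supp\mu$. Moreover,
$$\min\{n,\,M^{2/3}\sqrt n\}\le n^{1/7}\big(M^{2/3}\sqrt n\big)^{6/7}=(Mn)^\alpha\le\lambda\psi(\mu)n^\alpha .$$
Since $x^{5/2}-(x-1)^{5/2}\ge x^{3/2}$ for $x\ge1$, the choice $C_0=\lambda c_2$ completes the induction.
\end{proof}

\begin{rmk}
Two parts of the argument keep the exponent above $1/2$. One is the factor $M^{2/3}$ in Lemma \ref{lem:twigs}. The other is the case $a=b$ of Lemma \ref{lem:root}, which is the only step in which the number of terms of a combination can grow. We do not know whether $R(n)=n^{1/2+o(1)}$.
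\end{rmk}

The lower bound comes from iterating an exchange of subtrees. A single exchange is the four-tree case of Humphries' parity construction for leaf labeled trees (\cite{Humphries}, see also \cite{Sullivant}).

\begin{proof}[Proof that $R(n)>\sqrt n$]
By (F2), $\ord(\xi\cdot\eta)\ge\ord\xi+\ord\eta$ for nonzero combinations $\xi$ and $\eta$. Let $A\ne B$ have the same number of leaves, and suppose that $\ord(A-B)\ge k$. Put $X=A\cdot A$, $Y=B\cdot B$ and $Z=A\cdot B$. Then $X-Z$ and $Y-Z$ have order at least $k$, and $X+Y-2Z=(A-B)\cdot(A-B)$ has order at least $2k$. The trees $X\cdot Y$ and $Z\cdot Z$ are distinct and have $4|A|$ leaves. Their difference
$$X\cdot Y-Z\cdot Z=(X-Z)\cdot(Y-Z)+Z\cdot(X+Y-2Z)$$
has order at least $2k$.

The difference of the two trees with four leaves has order $4$. Hence, for every $h\ge1$, there are two trees with $4^h$ leaves whose difference has order at least $2^{h+1}$. Joining a new leaf to the root of both trees keeps them distinct and does not lower the order. So if $4^h\le n<4^{h+1}$, then $R(n)\ge2^{h+1}>\sqrt n$.
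\end{proof}

\end{document}
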